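\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainresult}{Theorem}
\newcommand{\N}{\mathbb N}

\title[Distinguishing tangles in locally finite graphs: a short proof]{Distinguishing tangles in locally finite graphs:\\ a short proof via well-linked sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacobs and Knappe proved that if a connected locally finite graph has no thick end, then a single canonical tree-decomposition distinguishes all its tangles efficiently.
We give a short proof of this theorem and of its structural version, which locates a thick end at every obstruction.
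The proof rests on the fact that a separation which distinguishes two tangles efficiently has a well-linked separator, and that this property passes to limits.
\end{abstract}

\maketitle

\section{Introduction}

Tangles, which go back to Robertson and Seymour~\cite{GMX}, describe a highly connected region of a graph by recording, for each separation of small order, on which side that region lies.
A separation on which two tangles disagree \emph{distinguishes} them, and it does so \emph{efficiently} if they agree on all separations of smaller order.
Robertson and Seymour showed that one tree-decomposition suffices to tell apart all the tangles of a finite graph.
By a theorem of Diestel, Hundertmark and Lemanczyk, this decomposition can be chosen \emph{canonical}, that is, invariant under the automorphisms of the graph:

\begin{theorem}[{\cite[Theorem~3]{DHL}}]\label{thm:finite}
The tangles of a connected finite graph are efficiently distinguished by some canonical tree-decomposition.
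\end{theorem}

\noindent
Here, a set of separations \emph{efficiently distinguishes} the tangles of a graph if, whenever two tangles can be distinguished at all, one of its elements distinguishes them efficiently.
For a tree-decomposition, this refers to the set of separations induced by the edges of its tree.

For locally finite graphs Theorem~\ref{thm:finite} is false, even without canonicity, as Elbracht, Kneip and Teegen showed~\cite[Example~4.9]{EKT}.
What survives is a version for nested sets of separations.
Call a separation \emph{relevant} if it efficiently distinguishes some pair of tangles.
A \emph{tree of tangles} is a nested set of relevant separations that efficiently distinguishes the tangles of the graph.

\begin{theorem}[{\cite[Theorem~6.6]{EKT}; see also~\cite{CHM}}]\label{thm:ToT}
If a graph is connected and locally finite, then it has a tree of tangles that is invariant under its automorphisms.
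\end{theorem}

Jacobs and Knappe discovered that only \emph{thick} ends, those with infinitely many disjoint rays, can keep such a nested set from being induced by a tree-decomposition.
The purpose of this paper is to give a short proof of their theorem.

\begin{mainresult}[{\cite[Theorem~1]{JK}}]\label{main:TD}
If $G$ is a connected locally finite graph none of whose ends is thick, then the tangles of~$G$ are efficiently distinguished by some canonical tree-decomposition of~$G$.
\end{mainresult}

\noindent
The only earlier proof that we know of is the original one.
The closest later result is due to Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP}, who use lean tree-decompositions to distinguish efficiently the ends and critical vertex sets of any graph without a half-grid minor.
That result makes no assertion about canonicity or about tangles of finite order.

A tree of tangles is induced by a tree-decomposition provided that $\bigcap_{i}B_i=\emptyset$ for every strictly increasing sequence $((A_i,B_i))_{i\in\N}$ of orientations of its elements (Lemma~\ref{lem:TD}).
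As in~\cite{JK}, Theorem~\ref{main:TD} therefore reduces to the following structural statement, which we also prove in full.

\begin{mainresult}[{\cite[Theorem~2]{JK}}]\label{main:end}
Let $G$ be a connected locally finite graph, and let $(A_0,B_0)<(A_1,B_1)<\dots$ be orientations of elements of a tree of tangles of~$G$.
Put $A:=\bigcup_{i}A_i$ and $B:=\bigcap_{i}B_i$, and assume that $B\neq\emptyset$.
Then the closure of $A\cap B$ contains exactly one end of~$G$, and that end is thick.
\end{mainresult}

From~\cite{JK} we keep the plan of showing first that $A\cap B$ is infinite and then studying the ends in its closure.
For the second step, Jacobs and Knappe follow the tangles along the sequence.
Their interlacing theorem replaces the sequence with one that has a compatible sequence of tangles.
An analysis of how finite-order separations relate to the limit then shows that the new separations efficiently distinguish these tangles from the end in question, which turns out to be impossible if the end is not thick.

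Our proof discards the tangles before taking the limit.
One application of the tangle axiom shows that every relevant separation has connected sides and that its separator~$X$ is \emph{well-linked}: no separation of finite order~$k$ has more than~$k$ vertices of~$X$ on each side.
The first property forces $A\cap B$ to be infinite.
The second is inherited by $A\cap B$, since any violation is witnessed by finitely many vertices.
Menger's theorem then yields a thick end from this infinite well-linked set.

Thus we never compare tangles that belong to different terms of the sequence, and we need neither the interlacing theorem, nor tight separations, nor any result on thin ends.
Menger's theorem is the only result quoted in our proof of Theorem~\ref{main:end}.
To deduce Theorem~\ref{main:TD} we use Theorem~\ref{thm:ToT} and Lemma~\ref{lem:TD}, just as~\cite{JK} does; both hold whether or not there are thick ends.
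We do not revisit the supplementary results of~\cite{JK} on pre-tangles and profiles and on the position of the rays.

Section~\ref{sec:prelim} fixes the terminology.
We treat relevant separations and their limits in Section~\ref{sec:limits}, find the thick end in Section~\ref{sec:thick}, and conclude the proofs of Theorems~\ref{main:TD} and~\ref{main:end} in Section~\ref{sec:proofs}.
Section~\ref{sec:explicit}, which these proofs do not need, shows that the same lemmas also make Theorem~\ref{thm:ToT} dispensable.

\section{Preliminaries}\label{sec:prelim}

Undefined terms are as in~\cite{Diestel}.
Throughout, $G$ is a connected locally finite graph with vertex set~$V$.

A \emph{separation} of~$G$ is a pair $\{A,B\}$ of vertex sets, its \emph{sides}, with $G[A]\cup G[B]=G$.
Its \emph{separator} is $A\cap B$, its \emph{order} is $|A\cap B|$, and it is \emph{proper} if neither side equals~$V$.
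Its \emph{orientations} are $(A,B)$ and~$(B,A)$.
We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$.
Two separations \emph{cross} if no orientation of one is comparable with an orientation of the other; otherwise they are \emph{nested}.
A \emph{nested set} contains no two crossing separations.

A \emph{tangle} of order $k\in\N\cup\{\aleph_0\}$ is a set~$P$ consisting of exactly one orientation of each separation of order less than~$k$, such that
\begin{equation}\tag{T}\label{eq:T}
G[A_1]\cup G[A_2]\cup G[A_3]\neq G\quad\text{for all }(A_1,B_1),(A_2,B_2),(A_3,B_3)\in P,
\end{equation}
with repetitions allowed.
In particular, relevant separations are proper and have finite order.

The \emph{boundary} $\partial Y$ of a set $Y\subseteq V$ consists of the vertices in~$Y$ that have a neighbour outside~$Y$.
With $Y^*:=(V\setminus Y)\cup\partial Y$, the pair $\{Y,Y^*\}$ is a separation with separator~$\partial Y$.
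Conversely, every separation $\{A,B\}$ satisfies $\partial B\subseteq A\cap B$.
As $G$ is connected, only $\emptyset$ and~$V$ have empty boundary.

Two rays belong to the same \emph{end}~$\omega$ if, for every finite $S\subseteq V$, they have tails in the same component of~$G-S$; this component is denoted by~$C(S,\omega)$.
The end~$\omega$ lies in the \emph{closure} of $U\subseteq V$ if each $C(S,\omega)$ contains infinitely many vertices of~$U$.
This agrees with the closure in the Freudenthal compactification.

We shall use two standard tools.
The first translates nested sets into tree-decompositions.

\begin{lemma}[{\cite[Lemma~2.7]{EKT}; for finite graphs see~\cite[Theorem~4.8]{CDHS}}]\label{lem:TD}
Suppose that $N$ is a nested set of proper separations of~$G$ of finite order, and that $\bigcap_iB_i=\emptyset$ for every sequence $(A_0,B_0)<(A_1,B_1)<\dots$ of orientations of elements of~$N$.
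Then $N$ is the set of separations induced by some tree-decomposition of~$G$, which can be chosen canonical if $N$ is invariant under the automorphisms of~$G$.
\end{lemma}

The second is Menger's theorem for finitely many paths.
As usual, an $S$--$T$ path meets~$S$ only in its first vertex and~$T$ only in its last.

\begin{theorem}[{Menger; see \cite[Sections~3.3 and~8.4]{Diestel}}]\label{thm:Menger}
Let $S$ and~$T$ be vertex sets in a possibly infinite graph~$H$, and let $k\in\N$.
Then $H$ has $k$ disjoint $S$--$T$ paths or a separation $\{C,D\}$ of order less than~$k$ with $S\subseteq C$ and $T\subseteq D$.
\end{theorem}

\section{Relevant separations and their limits}\label{sec:limits}

A set $U\subseteq V$, finite or infinite, is \emph{well-linked} if every finite-order separation $\{C,D\}$ of~$G$ satisfies
\[
\min\{|U\cap C|,\,|U\cap D|\}\le|C\cap D|.
\]
In this section we first show that relevant separations have connected sides and well-linked separators.
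We then see what this means for their limits.

\subsection{Two properties of relevant separations}

Our first lemma says that a side of a relevant separation cannot be split into two parts whose boundaries are both smaller than the separator.
It is a form of the well-known robustness of tangles; compare~\cite{DHL} and~\cite[Lemma~2.1]{CK}.

\begin{lemma}\label{lem:split}
Let $\{A,B\}$ be a relevant separation, and let $G[B]=G[Y]\cup G[Z]$.
Then $|\partial Y|\ge|A\cap B|$ or $|\partial Z|\ge|A\cap B|$.
\end{lemma}

\begin{proof}
Let $\{A,B\}$ efficiently distinguish the tangles $P\ni(B,A)$ and $Q\ni(A,B)$, and suppose that both boundaries are smaller than $A\cap B$.
Then $P$ and~$Q$ both orient $\{Y,Y^*\}$, and by efficiency they do so in the same way.
Since $G[Y^*]\cup G[B]=G$, we have $(Y^*,Y)\notin P$ by~\eqref{eq:T}.
Hence $(Y,Y^*)\in Q$, and likewise $(Z,Z^*)\in Q$.
But $G[A]\cup G[Y]\cup G[Z]=G$, so $Q$ violates~\eqref{eq:T}.
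\end{proof}

Two choices of $Y$ and~$Z$ give the two properties we need.
The first also follows from~\cite[Lemma~6.1]{EKT}, and the second is in the spirit of the familiar connection between tangles and well-linked sets in finite graphs~\cite{Reed}.

\begin{lemma}\label{lem:relevant}
Let $\{A,B\}$ be a relevant separation with separator~$X$. Then
\begin{enumerate}
\item\label{it:conn} $G[A]$ and $G[B]$ are connected, and
\item\label{it:linked} $X$ is well-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:conn}
Suppose that $B$, say, has a partition into non-empty sets $Y$ and~$Z$ with no edge between them.
Then $\partial Y$ and~$\partial Z$ are disjoint non-empty subsets of $\partial B\subseteq X$.
So both are smaller than~$X$, contrary to Lemma~\ref{lem:split}.

\ref{it:linked}
Given a finite-order separation $\{C,D\}$, apply Lemma~\ref{lem:split} to $Y:=B\cap C$ and $Z:=B\cap D$.
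By symmetry we may assume that $|\partial Y|\ge|X|$.
A vertex of $\partial Y\setminus D$ has all its neighbours in~$C$, so it has a neighbour outside~$B$ and hence lies in~$X$.
Therefore
\[
|X|\le|\partial Y|\le|X\setminus D|+|C\cap D|,
\]
which gives $|X\cap D|\le|C\cap D|$.
\end{proof}

\subsection{Passing to the limit}

A sequence $((A_i,B_i))_{i\in\N}$ of oriented separations \emph{converges} to a pair $(A,B)$ of vertex sets if, for every finite $F\subseteq V$ and all large enough~$i$,
\begin{equation}\label{eq:conv}
A_i\cap F=A\cap F\quad\text{and}\quad B_i\cap F=B\cap F.
\end{equation}
Applying this to single vertices and edges shows that $\{A,B\}$ is a separation.
Note that every increasing sequence converges to $(\bigcup_iA_i,\bigcap_iB_i)$.
For such sequences, the infinitude in the next lemma was shown by a different argument in~\cite[Theorem~3.6]{JK}.

\begin{lemma}\label{lem:limit}
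Let $((A_i,B_i))_{i\in\N}$ be a sequence of pairwise distinct oriented relevant separations that converges to $(A,B)$, where $A,B\neq\emptyset$.
Then $X:=A\cap B$ is well-linked and infinite.
\end{lemma}

\begin{proof}
Suppose that some separation of finite order~$k$ has $k+1$ vertices of~$X$ on each side.
For large~$i$ these finitely many vertices lie in $A_i\cap B_i$, contrary to Lemma~\ref{lem:relevant}\,\ref{it:linked}.
So $X$ is well-linked.

Since $G$ is connected, $X\neq\emptyset$.
Suppose that $X$ is finite.
Then so is the set~$F$ of all vertices in~$X$ and their neighbours.
Consider any~$i$ for which \eqref{eq:conv} holds.
The set~$B_i$ meets~$B$, as it contains~$X$.
But no vertex of $B_i\setminus B$ has a neighbour in~$B$, since such a vertex would lie in~$F$.
As $G[B_i]$ is connected by Lemma~\ref{lem:relevant}\,\ref{it:conn}, it follows that $X\subseteq B_i\subseteq B$.
By symmetry, $X\subseteq A_i\subseteq A$.
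Since $A_i\cup B_i=V$, this forces $(A_i,B_i)=(A,B)$.
This holds for all large~$i$, although the $(A_i,B_i)$ are distinct, a contradiction.
\end{proof}

\section{Well-linked sets and thick ends}\label{sec:thick}

It remains to turn an infinite well-linked set into a thick end.
We use the classical method, going back to Halin~\cite{Halin}, of joining up disjoint paths between successive minimum separators.
Much finer descriptions of highly connected infinite sets were obtained by Gollin and Heuer~\cite{GH}.

\begin{lemma}\label{lem:thick}
If $U\subseteq V$ is infinite and well-linked, then the closure of~$U$ contains exactly one end of~$G$, and that end is thick.
\end{lemma}

\begin{proof}
Call a set $Y\subseteq V$ \emph{large} if $\partial Y$ is finite and $U\cap Y$ is infinite.
For such a set, the well-linkedness of~$U$ applied to $\{Y,Y^*\}$ gives
\begin{equation}\label{eq:large}
|U\setminus Y|\le|\partial Y|.
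\end{equation}
As $G$ is locally finite, $Y\setminus\partial Y$ is large whenever $Y$ is, and $Y_0:=V\setminus\{v\}$ is large for any fixed vertex~$v$.
We may thus choose, recursively, a large set $Y_{n+1}\subseteq Y_n\setminus\partial Y_n$ with $|\partial Y_{n+1}|$ minimum.
Then, for $n\ge1$,
\begin{equation}\label{eq:min}
\text{no large subset of $Y_n$ has a smaller boundary than $Y_n$.}
\end{equation}
All neighbours of vertices in~$Y_{n+1}$ lie in~$Y_n$, so by induction the vertices in~$Y_n$ have distance greater than~$n$ from~$v$.
Hence $\bigcap_nY_n=\emptyset$, and \eqref{eq:large} implies that $|\partial Y_n|\to\infty$.

Let $n\ge1$.
The boundaries of the components of~$G[Y_n]$ are non-empty and partition~$\partial Y_n$.
So there are only finitely many components, one of them is large, and by~\eqref{eq:min} it is the only one.
Thus $G[Y_n]$ is connected.

Moreover, $G[Y_n]$ contains a set $\mathcal P_n$ of $|\partial Y_n|$ disjoint $\partial Y_n$--$Y_{n+1}$ paths.
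Otherwise, by Theorem~\ref{thm:Menger}, it has a separation $\{C,D\}$ of order less than $|\partial Y_n|$ with $\partial Y_n\subseteq C$ and $Y_{n+1}\subseteq D$.
A vertex in $D\setminus C$ has all its neighbours in~$Y_n$, and hence in~$D$.
So $\partial D\subseteq C\cap D$, and $D$ contradicts~\eqref{eq:min}.

Every vertex of $\partial Y_n$ starts a path in~$\mathcal P_n$.
This path is non-trivial, ends in $\partial Y_{n+1}$, and otherwise runs in $Y_n\setminus Y_{n+1}$.
Concatenating paths from $\mathcal P_n,\mathcal P_{n+1},\dots$ therefore yields $|\partial Y_n|$ disjoint rays, and each of these extends one of the rays obtained for~$n+1$.
As $|\partial Y_n|\to\infty$, the union of all our paths consists of infinitely many disjoint rays, each with a tail in every~$Y_n$.

Finally, let $S\subseteq V$ be finite, and choose $n\ge1$ with $S\cap Y_n=\emptyset$.
The connected graph~$G[Y_n]$ lies in one component of~$G-S$.
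This component contains a tail of each of our rays and, by~\eqref{eq:large}, all but finitely many vertices of~$U$.
Hence our rays belong to a common end~$\omega$, which is thick and lies in the closure of~$U$.
For any other end~$\omega'$ there is a finite~$S$ with $C(S,\omega')\neq C(S,\omega)$, and then $C(S,\omega')$ contains only finitely many vertices of~$U$.
\end{proof}

\section{Proofs of Theorems 1 and 2}\label{sec:proofs}

Both theorems now follow at once.

\begin{proof}[Proof of Theorem~\ref{main:end}]
The $(A_i,B_i)$ are distinct and relevant, and they converge to $(A,B)$.
We have $B\neq\emptyset$ by assumption, and $A\supseteq A_0\neq\emptyset$ because $\{A_0,B_0\}$ is proper.
By Lemma~\ref{lem:limit}, the set $A\cap B$ is infinite and well-linked, so Lemma~\ref{lem:thick} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:TD}]
Let $N$ be a tree of tangles as in Theorem~\ref{thm:ToT}.
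Its elements are relevant, and hence proper and of finite order.
As no end of~$G$ is thick, Theorem~\ref{main:end} shows that $N$ satisfies the hypothesis of Lemma~\ref{lem:TD}.
So $N$ is induced by a canonical tree-decomposition, which efficiently distinguishes the tangles of~$G$ because $N$ does.
\end{proof}

\section{An explicit tree of tangles}\label{sec:explicit}

Lemma~\ref{lem:limit} does not require its separations to be nested.
In this section we exploit this to construct the tree of tangles for Theorem~\ref{main:TD} directly, without Theorem~\ref{thm:ToT}.
The key is the following finiteness property.
It is well known for relevant separations of bounded order (see~\cite[Lemma~4.1]{CK}); in the absence of thick ends, no bound is needed.

\begin{proposition}\label{prop:finite}
If $G$ has no thick end, then every vertex lies in the separators of only finitely many relevant separations, and every finite-order separation crosses only finitely many relevant separations.
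\end{proposition}

\begin{proof}
Suppose that a vertex~$v$ lies in the separators of infinitely many relevant separations, and orient these arbitrarily.
As $V$ is countable, a diagonal argument gives a convergent sequence of distinct such separations.
Both sides of its limit contain~$v$, so Lemmas~\ref{lem:limit} and~\ref{lem:thick} yield a thick end, a contradiction.

Now let $\{A,B\}$ have finite order, and choose a finite set $F\supseteq A\cap B$ with $G[F]$ connected.
All but finitely many relevant separations $\{C,D\}$ have a separator that avoids~$F$.
For these we have $F\subseteq C\setminus D$, say, so $D$ avoids $A\cap B$.
As $G[D]$ is connected, we then have $D\subseteq B\setminus A$, say, and hence $(A,B)\le(C,D)$.
\end{proof}

Assume from now on that $G$ has no thick end.
For a separation~$s$ of finite order~$|s|$, let $x(s)$ be the number of relevant separations that cross~$s$.
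We call $w(s):=(|s|,x(s))\in\N^2$ the \emph{weight} of~$s$.
Weights are added coordinatewise and compared lexicographically.

The following construction is that of Carmesin and Kurkofka~\cite{CK}, who carry it out for finite graphs and for separations of bounded order in locally finite graphs; crossing numbers were used earlier by Dunwoody and Kr\"on~\cite{DK}.
We include a proof, in which $x$ plays the role of a tie-breaker as in~\cite{GMX}.
Inequality~\eqref{eq:corners} below corresponds to~\cite[Corollary~3.3]{CK}.

\begin{proposition}\label{prop:explicit}
Let $G$ have no thick end.
Let $N$ consist of all separations that have minimum weight among the separations distinguishing some pair of tangles.
Then $N$ is a tree of tangles, and it is invariant under the automorphisms of~$G$.
\end{proposition}

\begin{proof}
Everything except nestedness is clear from the definition.
Suppose that $r=\{A,B\}$ and $s=\{C,D\}$ in~$N$ cross, where $w(r)\le w(s)$.
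Arrange their four \emph{corners} as
\[
\begin{matrix}
\{A\cap C,\,B\cup D\}&\quad\{A\cap D,\,B\cup C\}\\[2pt]
\{B\cap C,\,A\cup D\}&\quad\{B\cap D,\,A\cup C\}.
\end{matrix}
\]
We first show that any two diagonally opposite corners $c$ and~$d$ satisfy
\begin{equation}\label{eq:corners}
w(c)+w(d)<w(r)+w(s).
\end{equation}
By symmetry, let $c$ be the top left corner.
Counting vertices gives $|c|+|d|=|r|+|s|$.
An oriented separation that lies below $(A,B)$ or $(C,D)$ is nested with~$d$, and also with~$c$ if it lies below both.
The same holds for $(B,A)$ and $(D,C)$, with $c$ and~$d$ exchanged.
Hence a separation~$t$ that is nested with $r$ or~$s$ is nested with $c$ or~$d$.
If $t$ is nested with both $r$ and~$s$, then one and the same orientation of~$t$ lies below an orientation of each, since $r$ and~$s$ cross; so $t$ is nested with both $c$ and~$d$.
Thus no relevant separation contributes more to $x(c)+x(d)$ than to $x(r)+x(s)$.
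As $r$ crosses~$s$ but no corner, \eqref{eq:corners} follows.

Next we show that each row contains a corner of weight at least~$w(r)$.
By symmetry it suffices to consider the bottom row.
Let the tangles $P\ni(B,A)$ and $Q\ni(A,B)$ witness that $r\in N$.
If both bottom corners have weight less than~$w(r)$, then $P$ and~$Q$ orient them, and do so in the same way.
By~\eqref{eq:T} for~$P$, these orientations are $(B\cap C,A\cup D)$ and $(B\cap D,A\cup C)$.
Together with $(A,B)$, they violate~\eqref{eq:T} for~$Q$.

Likewise, we can pick in each column a corner of weight at least~$w(s)$.
If these two corners lie in different rows, they contradict~\eqref{eq:corners}.
If they lie in the same row, then one of them is opposite to a corner of weight at least~$w(r)$ in the other row, which again contradicts~\eqref{eq:corners}.
\end{proof}

With Proposition~\ref{prop:explicit} in place of Theorem~\ref{thm:ToT}, the proof of Theorem~\ref{main:TD} quotes nothing but Menger's theorem and the translation of nested sets into tree-decompositions.

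\end{document}
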